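\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\allowdisplaybreaks
\begin{document}

\title{On the Maximal-Error Corner Point of the\\ Gaussian Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dueck showed in 1978 that the capacity region of a multiple-access channel can shrink when \emph{every} pair of messages must be decoded reliably. Finding this maximal-error region has been an open problem since then. This work determines a corner point of the region for the Gaussian channel with powers $P_1$ and $P_2\ge 4.2(1+P_1)$. When the first user transmits at its single-user capacity, the largest rate of the second user is \emph{exactly} $\frac12\ln\frac{\lambda}{1+P_1}$, where $\lambda$ is the larger root of $(\lambda-P_1)(\lambda-P_2)=\lambda$. This is in contrast to the average-error corner point, which has $1+P_1+P_2$ in place of $\lambda$. We also find the exact maximal-error form of Carleial's very strong interference condition, for a range of powers that includes all symmetric Gaussian interference channels, and a corner point of the Z-interference channel. All three results come with strong converses.
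\end{abstract}

\begin{IEEEkeywords}
Multiple-access channel, interference channel, maximal error probability, corner point, optimal transport, strong converse.
\end{IEEEkeywords}

\section{Introduction}

Suppose that two transmitters, which cannot communicate and do not randomize, each send a message to a common receiver. The classical requirement is that the error probability be small on average over independent and uniform messages. This allows some message pairs to be almost always decoded incorrectly, so it gives no guarantee when the joint distribution of the messages is unknown. In this work, we require the error probability to be small for every pair of messages. With one transmitter the two requirements lead to the same capacity, because bad codewords can be discarded. With two transmitters it is \emph{pairs} that are bad, and a pair cannot be discarded without giving up one of its codewords.

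We study the Gaussian multiple-access channel (MAC), whose output over $n$ channel uses is
\begin{equation}
Y=X_1+X_2+Z. \label{eq:MAC}
\end{equation}
Here $Z$ is a standard Gaussian vector in $\R^n$, and each codeword of user $i$ has squared Euclidean norm at most $nP_i$, with $P_i>0$. Let $C(P)\triangleq\frac12\ln(1+P)$. Under the average error criterion, the capacity region is the pentagon given by $R_i\le C(P_i)$ and $R_1+R_2\le C(P_1+P_2)$~\cite{Cover75,Wyner74}, and the strong converse holds~\cite{FongTan16}.

Much less is known under the maximal error criterion. Dueck~\cite{Dueck78} gave a discrete MAC whose maximal-error region is strictly smaller than its average-error region, and no general single-letter characterization is known. The difference disappears if the encoders may randomize~\cite{Cai14}, and it can be reduced by a constant number of bits of cooperation~\cite{Noorzad21}. For the noiseless binary adder channel, the problem is that of uniquely decodable code pairs, and the corner point has been bounded but not determined~\cite{UrbankeLi98,Austrin18}. The bound of Austrin \emph{et al.}~\cite{Austrin18} examines correlated pairs of codewords, an idea that our converse shares.

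In a related line of work, Polyanskiy and Wu~\cite{PW16} established Costa's corner point~\cite{Costa85} of the Gaussian interference channel under average error; see also~\cite{Bustin14}. They combined Talagrand's transportation inequality~\cite{Talagrand96} with the fact that the output of a good code is nearly Gaussian~\cite{PV14}, and we use both tools. Optimal transport under a mutual information constraint was applied to the relay channel in~\cite{Bai23}. Our problem differs from these in two respects: (i) the coupling that we construct is between two codebooks, both of which are discrete; (ii) at the corner point, the rates alone force only one of the two codebooks to have a nearly Gaussian output.

\subsection{Maximal-Error Corner Point}

An $(n,M_1,M_2,\epsilon)$-code consists of codewords $x_i(1),\ldots,x_i(M_i)\in\R^n$ that meet the power constraint of user $i$, for $i=1,2$, and a decoder $\phi$ such that
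\begin{equation*}
\max_{j_1,j_2}\ \Pr\big\{\phi\big(x_1(j_1)+x_2(j_2)+Z\big)\neq(j_1,j_2)\big\}\le\epsilon .
\end{equation*}
For $0<\epsilon<1$, a pair $(R_1,R_2)$ is \emph{$\epsilon$-achievable} if there is a sequence of $(n,M_1,M_2,\epsilon)$-codes with $\liminf_{n\to\infty}\frac1n\ln M_i\ge R_i$ for $i=1,2$. The set of these pairs is closed. The corner point at which user~1 has priority is described by
\begin{equation}
R^*(P_1,P_2,\epsilon)\triangleq\max\big\{R_2:\ (C(P_1),R_2)\text{ is $\epsilon$-achievable}\big\}. \label{eq:corner}
\end{equation}
Its average-error counterpart is $\frac12\ln\frac{1+P_1+P_2}{1+P_1}$. Our results are expressed through
\begin{equation}
\lambda=\lambda(P_1,P_2)\triangleq\frac{1+P_1+P_2+\sqrt{(1+P_1+P_2)^2-4P_1P_2}}{2}. \label{eq:lambda}
\end{equation}
Rates are in nats, except in Table~\ref{tab:values}.

\subsection{Our Contributions}

In Theorem~\ref{thm:MAC}, we give an \emph{exact} formula for $R^*(P_1,P_2,\epsilon)$ whenever $P_2\ge4.2(1+P_1)$. The formula does not depend on $\epsilon$, and it is attained by Gaussian random codebooks. We are not aware of an earlier determination of this corner point at any positive powers. Some condition on the powers is necessary: by Proposition~\ref{prop:e}, the constant $4.2$ cannot be replaced by any number below $e$. We do not determine the corner point for $P_2<4.2(1+P_1)$, nor the whole region.

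Secondly, we consider Carleial's theorem~\cite{Carleial75} that very strong interference does not reduce capacity. Theorem~\ref{thm:IC} gives the necessary and sufficient condition for this to hold under maximal error, provided that $|P_1-P_2|\le P_1P_2$. For the symmetric channel with any power $P$ and cross gain $g$, Carleial's condition $g^2\ge1+P$ has to be replaced by $g^2\ge(1+P)^3/(1+P+P^2)$.

Lastly, Theorem~\ref{thm:Z} gives the maximal-error counterpart of Costa's corner point for the Z-interference channel, when the received interference power is at least $4.2(1+P_1)$.

\section{Bounds on the Rates}

This section presents an inner bound based on random coding, and an outer bound based on making the two messages dependent. We first fix notation. We write $|x|$ for the Euclidean norm, and $\|V\|\triangleq(\E|V|^2)^{1/2}$ for a random vector $V$. The law $\cN(0,sI_n)$ and its density are both denoted $\gamma_s$, with $\gamma\triangleq\gamma_1$. In the relative entropy $D$ and the quadratic Wasserstein distance $W$, a random vector stands for its law. Talagrand's inequality~\cite{Talagrand96} states that
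\begin{equation}
W(V,\gamma_s)^2\le 2s\,D(V\|\gamma_s). \label{eq:Tal}
\end{equation}

The number $\lambda$ is the larger root of $(t-P_1)(t-P_2)-t$. This polynomial is negative at $t=1+P_1$ and at $t=1+P_2$, so $a\triangleq\lambda-1-P_2$ and $b\triangleq\lambda-1-P_1$ are positive. We have
\begin{equation}
\lambda=(1+a)(1+b),\qquad P_1=a(1+b),\qquad P_2=b(1+a). \label{eq:ab}
\end{equation}
Also, $P_2=\lambda-\lambda/(\lambda-P_1)$, which shows that $\lambda$ increases with $P_2$. Let $\rho\triangleq\sqrt{P_1P_2}/\lambda$ and $\sigma^2\triangleq1+a+b$. Then \eqref{eq:ab} gives
\begin{equation}
\rho^2=\frac{ab}{\lambda},\qquad \rho\sqrt{P_1P_2}=ab,\qquad 1-\rho^2=\frac{\sigma^2}{\lambda},\qquad \sigma^2=1+P_1+P_2-2ab. \label{eq:rho}
\end{equation}
Let $q(x_1,x_2)$ be the jointly Gaussian density with marginals $\gamma_{P_1}$, $\gamma_{P_2}$ and cross-covariance $-abI_n$, that is, with correlation $-\rho$ in each coordinate. For inputs with this density, the channel output has law $\gamma_{\sigma^2}$. By \eqref{eq:rho},
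\begin{equation}
\imath(x_1,x_2)\triangleq\ln\frac{q(x_1,x_2)}{\gamma_{P_1}(x_1)\gamma_{P_2}(x_2)}
=\frac n2\ln\frac{\lambda}{\sigma^2}-\frac{ab}{2\sigma^2}\left(\frac{|x_1|^2}{P_1}+\frac{|x_2|^2}{P_2}\right)-\frac{\ip{x_1}{x_2}}{\sigma^2}. \label{eq:idens}
\end{equation}

\subsection{Random coding based inner bound}

\begin{lemma}\label{lem:ach}
Let $0<\epsilon<1$, and let $R_1,R_2\ge0$ satisfy
\begin{equation}
R_1<C(P_1),\qquad R_2<C(P_2),\qquad R_1+R_2<\tfrac12\ln\lambda. \label{eq:inner}
\end{equation}
For $i=1,2$, draw $M_i=\lceil e^{nR_i}\rceil$ codewords from $\gamma_{P_i}$, all independently, and delete those with $\big||x|^2/P_i-n\big|>n^{2/3}$. With probability tending to one, at least half of each codebook remains, and the remaining codewords have a decoder for the channel \eqref{eq:MAC} with maximal error probability at most $\epsilon$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
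\end{IEEEproof}

The inequalities \eqref{eq:inner} remain valid when the powers are slightly reduced. We always apply the lemma with such reduced powers, so that the remaining codewords meet the power constraints for large $n$.

\subsection{Coupling based outer bound}

In all converse arguments, we assume that every codeword of user $i$ satisfies $|x|^2=nP_i$. This is arranged by appending one coordinate, which the decoders ignore. We begin with a form of Fano's inequality that is valid for every $\epsilon<1$. Inequalities of this kind were obtained by Liu, van Handel and Verd\'u~\cite{LHV20}. We include a short proof of the version that we need, using ideas from~\cite{Marton86,PW16}.

\begin{lemma}\label{lem:fano}
Let $(J,S)$ take finitely many values, with $S\in\R^n$, and let $Y=S+Z$ with $Z\sim\gamma$ independent of $(J,S)$. Suppose that there are disjoint sets $\mathcal D_j$ such that $\Pr\{s+Z\in\mathcal D_j\}\ge1-\epsilon$ for every possible value $(j,s)$. Then, with $\tau\triangleq\ln\frac1{1-\epsilon}$,
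\begin{equation*}
H(J|Y)\le\eta_n\triangleq2\sqrt{2\tau e^{\tau}n}+3\tau .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:fano}.
\end{IEEEproof}

Given a code, let $J_i$ be uniform on the messages of user $i$, and let $X_i=x_i(J_i)$. Any coupling of $X_1$ and $X_2$ extends to a Markov chain $J_1-X_1-X_2-J_2$, for which
\begin{equation}
\ln(M_1M_2)=I(J_1;J_2)+H(J_1,J_2)=I(X_1;X_2)+I(X_1,X_2;Y)+H(J_1,J_2|Y). \label{eq:key}
\end{equation}
Under the maximal error criterion, Lemma~\ref{lem:fano} bounds the last term for \emph{every} coupling. We therefore look for a coupling that makes $X_1$ and $X_2$ negatively correlated at a small cost in mutual information.

Let $X_1,X_2$ take finitely many values, with $|X_i|^2=nP_i$. Choose $\kappa,r\in(0,1)$ with $\kappa r=\rho^2$, and form the noisy observations
\begin{equation}
U_1=-\sqrt{\kappa/P_1}\,X_1+\sqrt{1-\kappa}\,N_1,\qquad U_2=\sqrt{r/P_2}\,X_2+\sqrt{1-r}\,N_2, \label{eq:U}
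\end{equation}
where $N_i\sim\gamma$ is independent of $X_i$. Note that $\|U_1\|^2=\|U_2\|^2=n$. Couple $U_1$ and $U_2$ so that $\Delta\triangleq U_2-U_1$ satisfies $\|\Delta\|=W(U_1,U_2)$. Then draw each $X_i$ from its conditional law given $U_i$, so that
\begin{equation}
X_1-U_1-U_2-X_2 \label{eq:chain}
\end{equation}
is a Markov chain in which each pair $(X_i,U_i)$ has the law specified by \eqref{eq:U}. We call this the \emph{$(\kappa,r)$-coupling}.

\begin{lemma}\label{lem:glue}
Under the $(\kappa,r)$-coupling,
\begin{equation*}
I(X_1;X_2)\le\frac n2\ln\frac{\lambda}{\sigma^2}-\frac{nab+\E\ip{X_1}{X_2}}{\sigma^2}+\frac{\sqrt{\kappa/P_1}}{1-\kappa}\,\E\ip{\Delta}{X_1}.
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:glue}.
\end{IEEEproof}

The last term is negligible when both observations are nearly Gaussian. To quantify this for a vector $X$ with $|X|^2=nP$, define the \emph{deficit}
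\begin{equation}
\delta(X,t)\triangleq D\big(\sqrt tX+Z\,\big\|\,\gamma_{1+tP}\big)=nC(tP)-I\big(X;\sqrt tX+Z\big). \label{eq:deficit}
\end{equation}
It is non-decreasing in $t$, by data processing under scaling and the addition of Gaussian noise. For an $(n,M_1,M_2,\epsilon)$-code, fixing the message of the other user and applying Lemma~\ref{lem:fano} gives
\begin{equation}
H(J_i|X_i+Z)\le\eta_n,\qquad 0\le\delta(X_i,1)\le nC(P_i)-\ln M_i+\eta_n. \label{eq:single}
\end{equation}
At the corner point, \eqref{eq:single} makes the deficit of user~1 small, but not that of user~2. The next lemma is the main step of the converse. Its proof shows that whatever the coupling loses because $U_2$ is not Gaussian is outweighed by a loss of entropy at the channel output.

\begin{lemma}\label{lem:main}
Let $P_2\ge4.2(1+P_1)$. There is a finite constant $K=K(P_1,P_2)>0$ with the following property. For every $n$, any two finitely valued vectors $X_1,X_2$ with $|X_i|^2=nP_i$ have a coupling such that
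\begin{equation*}
I(X_1;X_2)+I(X_1,X_2;X_1+X_2+Z)\le\frac n2\ln\lambda+K\,\delta(X_1,1).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\section{The Corner Point and the Optimality of Gaussian Codebooks}

Lemmas~\ref{lem:ach}, \ref{lem:fano} and~\ref{lem:main} combine to give our main result.

\begin{theorem}\label{thm:MAC}
Let $P_2\ge4.2(1+P_1)$. For every $0<\epsilon<1$, we have
\begin{equation}
R^*(P_1,P_2,\epsilon)=\frac12\ln\frac{\lambda(P_1,P_2)}{1+P_1}. \label{eq:main}
\end{equation}
Further, with $K$ as in Lemma~\ref{lem:main}, every $\epsilon$-achievable pair satisfies
\begin{equation}
R_1+R_2\le\tfrac12\ln\lambda+K\big(C(P_1)-R_1\big). \label{eq:outer}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:MAC}.
\end{IEEEproof}

\begin{remark}
The right side of \eqref{eq:main} does not depend on $\epsilon$. It is therefore also the corner point for vanishing maximal error, and the \emph{strong converse} holds: if $R_1=C(P_1)$ and $R_2$ exceeds \eqref{eq:main}, then the maximal error probability tends to one.
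\end{remark}

\begin{remark}
The identity $1+P_1+P_2-2t\sqrt{P_1P_2}=\lambda(1-t^2)+\lambda(t-\rho)^2$ shows that
\begin{equation*}
\frac12\ln\lambda=\min_{0\le t<1}\left\{C\big(P_1+P_2-2t\sqrt{P_1P_2}\big)+\frac12\ln\frac1{1-t^2}\right\}.
\end{equation*}
The first term is the rate that the channel supports for codeword pairs with correlation $-t$. The second is the exponent of the fraction of such pairs in Gaussian codebooks. Theorem~\ref{thm:MAC} says that, at the corner point, no joint design of the two codebooks does better than this.
\end{remark}

\subsection{Computation of the corner point}

By \eqref{eq:ab}, $1+P_1+P_2=\lambda+ab=\lambda(1+\rho^2)$. Hence, under the hypothesis of Theorem~\ref{thm:MAC}, the maximal error criterion costs user~2 exactly $C(\rho^2)$. This loss does not vanish at high signal-to-noise ratio: if $P_2=c(1+P_1)$ with $c\ge4.2$ and $P_1\to\infty$, the corner point tends to $\frac12\ln c$, whereas it equals $\frac12\ln(1+c)$ under average error. Table~\ref{tab:values} lists some values.

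\begin{table}[h]
\centering
\caption{Largest rate of user 2, in bits, when $R_1=C(P_1)$.}
\label{tab:values}
\begin{tabular}{cccc}
\hline
$P_1$ & $P_2$ & Average error & Maximal error\\
\hline
$1$ & $10$ & $1.29$ & $1.24$\\
$10$ & $50$ & $1.24$ & $1.11$\\
$100$ & $500$ & $1.29$ & $1.16$\\
\hline
\end{tabular}
\end{table}

\subsection{The case of small $P_2/(1+P_1)$}

Lemma~\ref{lem:ach} shows that the right side of \eqref{eq:main} is achievable at all powers. However, it is not optimal at all powers.

\begin{proposition}\label{prop:e}
Let $0<c<e$ and $P_2=c(1+P_1)$. Then $R^*(P_1,P_2,\epsilon)\ge c/(2e)$, and \eqref{eq:main} fails for all sufficiently large $P_1$.
\end{proposition}
\begin{IEEEproof}
Let user~2 transmit with power $e(1+P_1)$ in a fraction $c/e$ of the block, and be silent in the rest. Use separate codes in the two parts, each with maximal error probability at most $\epsilon/2$. Since $\lambda(P_1,e(1+P_1))>e(1+P_1)$, Lemma~\ref{lem:ach} achieves $(C(P_1),\frac12)$ in the first part, and it achieves $(C(P_1),0)$ in the second, where user~2's single codeword can be replaced by zero. This proves the lower bound. As $P_1\to\infty$, the right side of \eqref{eq:main} tends to $\frac12\max\{0,\ln c\}$, which is less than $c/(2e)$.
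\end{IEEEproof}

\subsection{Extension of results to interference channels}

Consider the Gaussian interference channel
\begin{equation}
Y_1=X_1+g_1X_2+Z_1,\qquad Y_2=g_2X_1+X_2+Z_2, \label{eq:IC}
\end{equation}
with $Z_1,Z_2\sim\gamma$ and the same power constraints. Receiver $i$ must decode message $i$ with error probability at most $\epsilon$, for every pair of messages. We define $\epsilon$-achievable pairs as before. Under average error, Carleial~\cite{Carleial75} showed that $(C(P_1),C(P_2))$ is achievable if $g_i^2\ge1+P_i$ for $i=1,2$. Under maximal error, strictly larger gains are needed.

\begin{theorem}\label{thm:IC}
Let $g_1,g_2>0$, $0<\epsilon<1$ and $|P_1-P_2|\le P_1P_2$, and put $\Lambda\triangleq(1+P_1)(1+P_2)$. The pair $(C(P_1),C(P_2))$ is $\epsilon$-achievable on the channel \eqref{eq:IC} if and only if
\begin{equation}
g_i^2\ge(1+P_i)\,\frac{\Lambda}{\Lambda-P_i},\qquad i=1,2. \label{eq:VSI}
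\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:IC}.
\end{IEEEproof}

The hypothesis on the powers holds whenever $P_1=P_2$, and whenever $P_1,P_2\ge1$. For instance, at $P_1=P_2=1$ the threshold on $g_i^2$ rises from $2$ to $8/3$.

For the Z-interference channel, where $g_2=0$, we obtain a corner point for both weak and strong cross gains.

\begin{theorem}\label{thm:Z}
Let $g_2=0$, $g_1>0$, $g_1^2P_2\ge4.2(1+P_1)$ and $0<\epsilon<1$. The largest $R_2$ for which $(C(P_1),R_2)$ is $\epsilon$-achievable on the channel \eqref{eq:IC} is
\begin{equation}
\min\left\{C(P_2),\ \frac12\ln\frac{\lambda(P_1,g_1^2P_2)}{1+P_1}\right\}. \label{eq:Z}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:Z}.
\end{IEEEproof}

\section{Reflections}

We found exact boundary points of the maximal-error capacity regions of the Gaussian multiple-access and interference channels. In each case the answer is the average-error answer with the total received power replaced by $\lambda$.

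The proofs lead to three observations. First, the rate is limited by an exponentially small fraction of the codeword pairs, those with correlation near $-\rho$, which have no effect on the average error probability. Second, such pairs can be located in arbitrary codebooks by matching noisy versions of the two codebooks through optimal transport. Third, a sufficiently strong user gains nothing by shaping its codebook to obstruct this matching, because the same shaping reduces the entropy of the channel output by at least as much.

Several questions remain open. The smallest constant that can replace $4.2$ in Theorem~\ref{thm:MAC} lies between $e$ and $4.2$. For comparable powers, and in particular for $P_1=P_2$, we do not know the corner point of the MAC, and it is natural to ask whether the rate $c/(2e)$ of Proposition~\ref{prop:e} is optimal as $P_1\to\infty$. It would also be of interest to remove the condition on the powers in Theorem~\ref{thm:IC}.

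\appendices

\section{Proof of Lemma~\ref{lem:ach}}\label{app:ach}
\begin{IEEEproof}
We show that the code has bounded list size and large minimum distance, and then pass to unique decoding by concentration of measure. The last step is similar in spirit to the result of Pernice, Sprumont and Wootters~\cite{PSW25} for linear codes.

For $\theta>0$, let $\cT_\theta$ be the set of triples $(x_1,x_2,y)$ for which, with $z=y-x_1-x_2$, each of the five quantities
\begin{equation}
|x_1|^2-nP_1,\qquad |x_2|^2-nP_2,\qquad |z|^2-n,\qquad \ip{z}{x_1},\qquad \ip{z}{x_2} \label{eq:five}
\end{equation}
has absolute value at most $\theta n$. There is no condition on $\ip{x_1}{x_2}$. A message pair is \emph{$\theta$-typical with $y$} if its codewords and $y$ form a triple in $\cT_\theta$.

\emph{Step 1: Three probability bounds.} Let $X_1\sim\gamma_{P_1}$ and $X_2\sim\gamma_{P_2}$ be independent. We claim that there is a constant $c=c(P_1,P_2)$ such that, for all $x_1$, $x_2$ and $y$,
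\begin{align}
\Pr\{(X_1,x_2,y)\in\cT_\theta\}&\le e^{-n(C(P_1)-c\theta)}, \label{eq:p1}\\
\Pr\{(x_1,X_2,y)\in\cT_\theta\}&\le e^{-n(C(P_2)-c\theta)}, \label{eq:p2}\\
\Pr\{(X_1,X_2,y)\in\cT_\theta\}&\le e^{-n(\frac12\ln\lambda-c\theta)}. \label{eq:p12}
\end{align}
The ratio $\gamma(y-x_2-X_1)/\gamma_{1+P_1}(y-x_2)$ has mean one. Its logarithm at $X_1=x_1$ is
\begin{equation*}
nC(P_1)+\frac{|x_1+z|^2}{2(1+P_1)}-\frac{|z|^2}{2},
\end{equation*}
which equals $nC(P_1)$ plus a fixed linear combination of the quantities \eqref{eq:five}. Markov's inequality gives \eqref{eq:p1}, and \eqref{eq:p2} follows by symmetry. Likewise, the ratio $e^{\imath(X_1,X_2)}\gamma(y-X_1-X_2)/\gamma_{\sigma^2}(y)$ has mean one, and its logarithm is
\begin{equation*}
\imath(x_1,x_2)+\frac n2\ln\sigma^2+\frac{|x_1+x_2+z|^2}{2\sigma^2}-\frac{|z|^2}{2}.
\end{equation*}
By \eqref{eq:idens}, the terms in $\ip{x_1}{x_2}$ cancel. By the last identity in \eqref{eq:rho}, what remains is $\frac n2\ln\lambda$ plus a fixed linear combination of the quantities \eqref{eq:five}. This gives \eqref{eq:p12}.

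\emph{Step 2: List size.} Let $p_1,p_2,p_{12}$ be the right sides of \eqref{eq:p1}--\eqref{eq:p12} with $3\theta$ in place of $\theta$. By \eqref{eq:inner}, we can fix $\theta,\beta>0$ such that $M_1p_1$, $M_2p_2$ and $M_1M_2p_{12}$ are at most $e^{-\beta n}$ for large $n$. Fix $\zeta>0$, independent of $n$, such that moving $y$ by at most $\zeta\sqrt n$ takes $\cT_\theta$ into $\cT_{2\theta}$ and $\cT_{2\theta}$ into $\cT_{3\theta}$. The vectors $y$ that occur in $\cT_{2\theta}$ lie in a ball of radius $O(\sqrt n)$, and this ball has a $\zeta\sqrt n$-net with $e^{O(n)}$ points.

For a net point $y$, form the bipartite graph on the two message sets whose edges are the pairs that are $3\theta$-typical with $y$. Edges with no common endpoint are independent, and so are edges at a common vertex once its codeword is given. Hence the probability that the graph contains a matching or a star with $\ell$ edges is at most
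\begin{equation*}
(M_1M_2p_{12})^\ell+M_1(M_2p_2)^\ell+M_2(M_1p_1)^\ell\le(1+M_1+M_2)e^{-\ell\beta n}.
\end{equation*}
For a large enough constant $\ell$, with probability tending to one, this happens at no net point. In each graph, the fewer than $2\ell$ endpoints of a maximal matching then meet every edge and have degrees below $\ell$. So each graph has fewer than $L\triangleq2\ell^2$ edges, and therefore
\begin{equation}
\text{for every $y\in\R^n$, fewer than $L$ message pairs are $2\theta$-typical with $y$.} \label{eq:list}
\end{equation}

\emph{Step 3: Minimum distance.} For two distinct message pairs, the difference of the codeword sums has law $\gamma_s$ for some $s\ge2\min\{P_1,P_2\}$. A ball of radius $d$ has volume at most $(2\pi ed^2/n)^{n/2}$. So the difference has norm at most $n^{1/4}$ with probability at most $(e/(s\sqrt n))^{n/2}$. There are only $e^{O(n)}$ differences. Thus, with probability tending to one, all sums are more than $n^{1/4}$ apart. By Chebyshev's and Markov's inequalities, with probability tending to one at least half of each codebook also survives the deletion. Fix codebooks with these two properties and \eqref{eq:list}.

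\emph{Step 4: Decoding.} Among the surviving pairs that are $\theta$-typical with the output, the decoder selects one whose sum is nearest to the output. Fix a surviving transmitted pair, with sum $u$. By Chebyshev's inequality, it is $\theta$-typical with $u+Z$ with probability $1-o(1)$, uniformly over the pair. For every other surviving pair $k$, with sum $u_k$, let
\begin{equation*}
\mathcal E_k\triangleq\{z:\ k\text{ is $\theta$-typical with }u+z,\ \ |u+z-u_k|\le|z|\}.
\end{equation*}
It suffices to show that $\gamma(\bigcup_k\mathcal E_k)<\epsilon/2$ for all $n$ beyond a threshold that does not depend on the pair.

Suppose otherwise, and let $\alpha\triangleq\epsilon/(4L)$. By Step~3, $\gamma(\mathcal E_k)\le e^{-\sqrt n/8}\le\alpha$ for large $n$. Form a group by adding indices $k$ one at a time until the union of their sets has measure at least $\alpha$. This union has measure at most $2\alpha$. Since $2\alpha L=\epsilon/2$, we can repeat with unused indices and obtain $L$ disjoint groups, whose unions $\mathcal A_1,\ldots,\mathcal A_L$ each have measure at least $\alpha$.

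If two sets $\mathcal A,\mathcal B$ are at distance at least $d$, then $\gamma(\mathcal A)\gamma(\mathcal B)\le e^{-d^2/4}$. This follows by applying \eqref{eq:Tal} to $\gamma$ conditioned on each set and using the triangle inequality, as in~\cite{Marton86}. Hence the $\zeta\sqrt n$-neighborhood of each $\mathcal A_l$ has measure at least $1-e^{-\zeta^2n/4}/\alpha$. For large $n$, the $L$ neighborhoods have a common point $z$. Each group then contains a pair that is $2\theta$-typical with $u+z$, which contradicts \eqref{eq:list}.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:fano}}\label{app:fano}
\begin{IEEEproof}
We first record a one-sided form of the Wasserstein continuity of entropy~\cite{PW16}. Let $V=S+\sqrt sZ$, with $S$ finitely valued and independent of $Z$, and let $e^{-\varphi}$ be the density of $V$. The function $|y|^2/(2s)-\varphi(y)$ is the logarithm of a sum of exponentials of affine functions, so it is convex. Also, $\nabla\varphi(V)=\E[Z|V]/\sqrt s$. Therefore,
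\begin{equation}
\varphi(y')\le\varphi(y)+\ip{\nabla\varphi(y)}{y'-y}+\frac{|y'-y|^2}{2s},\qquad \|\nabla\varphi(V)\|^2\le\frac ns. \label{eq:semi}
\end{equation}
For any $V'$ with a density and a finite second moment, we have $h(V')\le\E\varphi(V')$. Applying \eqref{eq:semi} under an optimal coupling gives
\begin{equation}
h(V')\le h(V)+\sqrt{n/s}\;W(V,V')+\frac{W(V,V')^2}{2s}. \label{eq:cont}
\end{equation}

Now, given $(J,S)=(j,s)$, let $\tilde Y$ have the law of $s+Z$ conditioned on lying in $\mathcal D_j$. Its density with respect to the law of $s+Z$ is at most $e^\tau$. By \eqref{eq:Tal}, we can couple $Y$ and $\tilde Y$, given $(J,S)$, so that $\|Y-\tilde Y\|^2\le2\tau$. Then \eqref{eq:cont} yields
\begin{equation}
h(\tilde Y)\le h(Y)+\sqrt{2\tau n}+\tau. \label{eq:f1}
\end{equation}
Let $e^{-\varphi_j}$ be the density of $Y$ given $J=j$. The density of $\tilde Y$ given $J=j$ is at most $e^{\tau-\varphi_j}$. It follows that $\E\varphi_J(\tilde Y)\le h(\tilde Y|J)+\tau$ and that $\|\nabla\varphi_J(\tilde Y)\|^2\le e^\tau n$. Using \eqref{eq:semi} at $y=\tilde Y$ and $y'=Y$, we get
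\begin{equation}
h(Y|J)=\E\varphi_J(Y)\le h(\tilde Y|J)+\sqrt{2\tau e^\tau n}+2\tau. \label{eq:f2}
\end{equation}
The sets $\mathcal D_j$ are disjoint, so $J$ is a function of $\tilde Y$. Hence \eqref{eq:f1} and \eqref{eq:f2} give $H(J)=h(\tilde Y)-h(\tilde Y|J)\le I(J;Y)+\eta_n$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:glue}}\label{app:glue}
\begin{IEEEproof}
Define a Gaussian density $q(x_1,u,x_2)$ as follows. The middle variable has law $\gamma$. Given that it equals $u$, the other two are independent, with laws $\cN(-\sqrt{\kappa P_1}\,u,(1-\kappa)P_1I_n)$ and $\cN(\sqrt{rP_2}\,u,(1-r)P_2I_n)$. Since $\kappa r=\rho^2$, the marginal of $(x_1,x_2)$ is the density $q(x_1,x_2)$ in \eqref{eq:idens}. The conditional densities $q(u|x_1)$ and $q(u|x_2)$ are those of the two observations in \eqref{eq:U}. By Bayes' rule,
\begin{equation}
q(u|x_1,x_2)=\frac{q(u|x_1)\,q(u|x_2)}{\gamma(u)}\,e^{-\imath(x_1,x_2)}. \label{eq:bayes}
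\end{equation}
Under the $(\kappa,r)$-coupling, we have
\begin{align*}
I(X_1;X_2)&=I(X_1;X_2,U_2)-I(X_1;U_2|X_2)\\
&\overset{\mathrm{(i)}}{\le}I(X_1;U_1)-I(X_1;U_2|X_2)\\
&=h(U_1)-h(U_1|X_1)-h(U_2|X_2)+h(U_2|X_1,X_2)\\
&\overset{\mathrm{(ii)}}{\le}\E\ln\frac{q(U_1|X_1)\,q(U_2|X_2)}{\gamma(U_2)\,q(U_2|X_1,X_2)}\\
&\overset{\mathrm{(iii)}}{=}\E\,\imath(X_1,X_2)+\E\ln\frac{q(U_1|X_1)}{q(U_2|X_1)}.
\end{align*}
Here $\mathrm{(i)}$ follows from \eqref{eq:chain}. In $\mathrm{(ii)}$, the two middle entropies are evaluated exactly. The other two are bounded by cross-entropies, and we use $\E\ln\gamma(U_1)=\E\ln\gamma(U_2)$, which holds because $\|U_1\|=\|U_2\|$. Step $\mathrm{(iii)}$ follows from \eqref{eq:bayes}.

Since $|X_i|^2=nP_i$, \eqref{eq:idens} gives $\E\,\imath(X_1,X_2)=\frac n2\ln(\lambda/\sigma^2)-(nab+\E\ip{X_1}{X_2})/\sigma^2$. Finally, using $\|U_1\|=\|U_2\|$ again,
\begin{equation*}
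\E\ln\frac{q(U_1|X_1)}{q(U_2|X_1)}=\frac{\|U_2+\sqrt{\kappa/P_1}X_1\|^2-\|U_1+\sqrt{\kappa/P_1}X_1\|^2}{2(1-\kappa)}=\frac{\sqrt{\kappa/P_1}}{1-\kappa}\,\E\ip{\Delta}{X_1}.
\end{equation*}
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:main}}\label{app:main}
\begin{IEEEproof}
\emph{Step 1: Choice of parameters.} Define
\begin{equation}
s\triangleq\sigma^2+1,\qquad \kappa\triangleq\frac{as}{1+b},\qquad r\triangleq\frac{b}{(1+a)s},\qquad v\triangleq(1-\kappa)P_1+2. \label{eq:param}
\end{equation}
By \eqref{eq:ab} and \eqref{eq:rho}, we have $\kappa r=\rho^2$ and $\kappa P_1=a^2s$. Since $s>1+b$, we also have $0<r<1$ and $a<\kappa$.

Write $B\triangleq1+b$. By \eqref{eq:ab}, the hypothesis reads $(B-1)(1+a)\ge4.2(1+aB)$, that is, $B-5.2\ge a(3.2B+1)$. Hence $B>5.2$ and $a<\frac5{16}(B-5.2)/B<1$. As $s=B+1+a<B+2$, we get
\begin{equation*}
\kappa<\frac5{16}\cdot\frac{(B-5.2)(B+2)}{B^2}<\frac5{16}.
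\end{equation*}
Because $(11/16)^3>5/16$, it follows that
\begin{equation}
\mu\triangleq(1-\kappa)^2-\frac{\kappa}{1-\kappa}>0. \label{eq:mu}
\end{equation}
Further,
\begin{equation}
t_0\triangleq\frac{\kappa}{(1-\kappa)P_1}=\frac{s}{(1-\kappa)B^2}<\frac{16}{11}\cdot\frac{B+2}{B^2}<\frac{16}{11}\cdot\frac{7}{25}<\frac12. \label{eq:t0}
\end{equation}

We use the $(\kappa,r)$-coupling. Let $Z,Z'\sim\gamma$ be independent of each other and of the variables in \eqref{eq:chain}. Put
\begin{equation*}
Y\triangleq X_1+X_2+Z,\qquad D_Y\triangleq D(Y\|\gamma_{\sigma^2}),\qquad d\triangleq\|\Delta\|,\qquad \delta\triangleq\delta(X_1,1).
\end{equation*}
By \eqref{eq:rho}, $\|Y\|^2=n\sigma^2+2(nab+\E\ip{X_1}{X_2})$. Therefore
\begin{equation*}
I(X_1,X_2;Y)=h(Y)-h(Z)=\frac n2\ln\sigma^2+\frac{nab+\E\ip{X_1}{X_2}}{\sigma^2}-D_Y.
\end{equation*}
Adding the bound of Lemma~\ref{lem:glue}, we obtain
\begin{equation}
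I(X_1;X_2)+I(X_1,X_2;Y)\le\frac n2\ln\lambda+\frac{\sqrt{\kappa/P_1}}{1-\kappa}\,\E\ip{\Delta}{X_1}-D_Y. \label{eq:balance}
\end{equation}
We will bound the last two terms using $d$ and $\delta$.

\emph{Step 2: Gaussian approximation for user 1.} Let $T\triangleq X_1+Z+Z'$. Let $\Gamma$ be the law that $(U_1,T)$ would have if $X_1$ had law $\gamma_{P_1}$. Under $\Gamma$, the first component has law $\gamma$, and given that it equals $u$, the second has law $\cN(-\sqrt{\kappa P_1}\,u,vI_n)$.

The log-density of $\Gamma$ at $(U_1,T)$ is an affine function of $|U_1|^2$, $|T|^2$ and $\ip{U_1}{T}$. These have the same means under $\Gamma$ as under the true law. So $D((U_1,T)\|\Gamma)$ is the difference between the entropies of the two laws, which is also the difference between the corresponding values of $I(X_1;U_1,T)$. Now $U_1$ and $T$ are Gaussian observations of $X_1$ with independent noises and signal-to-noise parameters $t_0$ and $\frac12$. Together they are equivalent to one observation with parameter $t_0+\frac12$. By \eqref{eq:deficit} and \eqref{eq:t0},
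\begin{equation*}
D\big((U_1,T)\,\|\,\Gamma\big)=\delta\big(X_1,t_0+\tfrac12\big)\le\delta .
\end{equation*}
Both terms in the chain rule for this divergence are thus at most $\delta$. Applying \eqref{eq:Tal} to the first gives
\begin{equation}
W(U_1,\gamma)\le\sqrt{2\delta}. \label{eq:U1}
\end{equation}
Applying \eqref{eq:Tal} to the second, conditionally on $U_1$, we can construct a vector $G$ from $(U_1,T)$ and fresh randomness such that $G$ has law $\gamma$ given $U_1$, and
\begin{equation}
T=-\sqrt{\kappa P_1}\,U_1+\sqrt v\,G+F,\qquad \|F\|\le\sqrt{2v\delta}. \label{eq:decomp}
\end{equation}
By \eqref{eq:chain}, the pair $(T,G)$ is conditionally independent of $(U_2,X_2)$ given $U_1$. Hence $G$ is independent of $(U_1,U_2,X_2)$.

\emph{Step 3: The loss in the coupling.} Since $\|U_1\|=\|U_2\|$, we have $\E\ip{\Delta}{U_1}=-d^2/2$. Each of $Z+Z'$ and $G$ is centered and independent of $\Delta$. So \eqref{eq:decomp} gives
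\begin{equation*}
\E\ip{\Delta}{X_1}=\E\ip{\Delta}{T}\le\tfrac12\sqrt{\kappa P_1}\,d^2+d\sqrt{2v\delta}.
\end{equation*}
With $c_1\triangleq\sqrt{\kappa v/P_1}/(1-\kappa)$, this becomes
\begin{equation}
\frac{\sqrt{\kappa/P_1}}{1-\kappa}\,\E\ip{\Delta}{X_1}\le\frac{\kappa}{1-\kappa}\cdot\frac{d^2}{2}+c_1d\sqrt{2\delta}. \label{eq:loss}
\end{equation}

\emph{Step 4: The loss of output entropy.} Define $\bar Y\triangleq X_2-\sqrt{\kappa P_1}\,U_2+\sqrt v\,G$. From \eqref{eq:decomp} and $\kappa P_1=a^2s$,
\begin{equation}
Y+Z'=X_2+T=\bar Y+a\sqrt s\,\Delta+F. \label{eq:Ybar}
\end{equation}
Since $\sqrt{\kappa rP_1/P_2}=P_1/\lambda=a/(1+a)$, substituting \eqref{eq:U} gives
\begin{equation*}
\bar Y=\frac{X_2}{1+a}-\sqrt{\kappa P_1(1-r)}\,N_2+\sqrt v\,G,
\end{equation*}
where $X_2$, $N_2$ and $G$ are independent. The coefficient of $X_2$ equals $\sqrt{sr/P_2}$, by \eqref{eq:ab} and \eqref{eq:param}. The variance per coordinate of the Gaussian part is
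\begin{equation*}
\kappa P_1(1-r)+v=P_1(1-\rho^2)+2=\frac{a\sigma^2}{1+a}+2=s-\frac{b}{1+a}=s(1-r).
\end{equation*}
Thus $\bar Y$ has the same law as $\sqrt s\,U_2$, which is the purpose of the choice \eqref{eq:param}. Now,
\begin{align*}
\sqrt s\,\big(d-\sqrt{2\delta}\big)&\overset{\mathrm{(i)}}{\le}\sqrt s\,W(U_2,\gamma)=W(\bar Y,\gamma_s)\\
&\overset{\mathrm{(ii)}}{\le}a\sqrt s\,d+\sqrt{2v\delta}+W(Y+Z',\gamma_s)\\
&\overset{\mathrm{(iii)}}{\le}a\sqrt s\,d+\sqrt{2v\delta}+W(Y,\gamma_{\sigma^2})\\
&\overset{\mathrm{(iv)}}{\le}\kappa\sqrt s\,d+\sqrt{2v\delta}+\sqrt{2sD_Y}.
\end{align*}
Here $\mathrm{(i)}$ follows from $d=W(U_1,U_2)$, the triangle inequality and \eqref{eq:U1}, and $\mathrm{(ii)}$ follows from \eqref{eq:Ybar}. Step $\mathrm{(iii)}$ holds because adding the same independent vector to both sides of a coupling does not change its cost. Step $\mathrm{(iv)}$ uses \eqref{eq:Tal}, $\sigma^2<s$ and $a<\kappa$.

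With $c_2\triangleq1+\sqrt{v/s}$, we have shown that $\sqrt{2D_Y}\ge(1-\kappa)d-c_2\sqrt{2\delta}$. For $x,y\ge0$, we have $\max\{x-y,0\}^2\ge x^2-2xy$. Therefore
\begin{equation}
D_Y\ge(1-\kappa)^2\,\frac{d^2}{2}-c_2d\sqrt{2\delta}. \label{eq:gain}
\end{equation}

\emph{Step 5: Conclusion.} Substituting \eqref{eq:loss} and \eqref{eq:gain} into \eqref{eq:balance}, and then maximizing over $d$ using \eqref{eq:mu}, we get
\begin{equation*}
I(X_1;X_2)+I(X_1,X_2;Y)-\frac n2\ln\lambda\le-\frac{\mu d^2}{2}+(c_1+c_2)d\sqrt{2\delta}\le\frac{(c_1+c_2)^2}{\mu}\,\delta .
\end{equation*}
The lemma follows with $K=(c_1+c_2)^2/\mu$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:MAC}}\label{app:MAC}
\begin{IEEEproof}
We have $\lambda<1+P_1+P_2<(1+P_1)(1+P_2)$. So every pair of non-negative rates with $R_1<C(P_1)$ and $R_2<\frac12\ln\frac{\lambda}{1+P_1}$ satisfies \eqref{eq:inner}, and is $\epsilon$-achievable by Lemma~\ref{lem:ach}. The set of $\epsilon$-achievable pairs is closed, so $R^*(P_1,P_2,\epsilon)\ge\frac12\ln\frac{\lambda}{1+P_1}$.

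For the converse, take an $(n,M_1,M_2,\epsilon)$-code and the coupling given by Lemma~\ref{lem:main}. Lemma~\ref{lem:fano}, with $J=(J_1,J_2)$ and $S=X_1+X_2$, gives $H(J_1,J_2|Y)\le\eta_n$. From \eqref{eq:key} and \eqref{eq:single},
\begin{equation*}
(K+1)\ln M_1+\ln M_2\le\frac n2\ln\lambda+KnC(P_1)+(K+1)\eta_n .
\end{equation*}
As $\eta_n=O(\sqrt n)$, dividing by $n$ and letting $n\to\infty$ proves \eqref{eq:outer}. Setting $R_1=C(P_1)$ completes the proof of \eqref{eq:main}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:IC}}\label{app:IC}
\begin{IEEEproof}
Let $Q\triangleq P_2(1+P_1)\Lambda/(\Lambda-P_1)$, so that \eqref{eq:VSI} for $i=1$ reads $g_1^2P_2\ge Q$. Since $P_2(1+P_1)=\Lambda-P_1-1$, we have $(\Lambda-P_1)(\Lambda-Q)=\Lambda$. As $\Lambda>P_1$, it follows that $\lambda(P_1,Q)=\Lambda$.

We first prove the direct part. If \eqref{eq:VSI} holds, then $g_1^2P_2\ge P_2$ and $\lambda(P_1,g_1^2P_2)\ge\Lambda$. So any rates $R_i<C(P_i)$ satisfy \eqref{eq:inner} for the MAC seen by receiver~1, and by symmetry for the MAC seen by receiver~2. The deletion rule in Lemma~\ref{lem:ach} is invariant under scaling. Hence, with probability tending to one, the same pair of random codebooks allows both receivers to decode both messages with maximal error probability at most $\epsilon$.

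For the converse, consider codes with $\ln M_i\ge nC(P_i)-o(n)$ for $i=1,2$. By symmetry, it suffices to prove \eqref{eq:VSI} for $i=1$. The bounds \eqref{eq:single} hold for the channel \eqref{eq:IC} by the same argument, so $\delta(X_i,1)=o(n)$ for both users. Lemma~\ref{lem:fano}, with $J=J_1$ and $S=X_1+g_1X_2$, shows that under every coupling
\begin{equation}
H(J_1|Y_1)\le\eta_n,\qquad\text{and hence}\qquad H(J_1,J_2|Y_1)\le\eta_n+H(J_2|g_1X_2+Z_1). \label{eq:both}
\end{equation}

\emph{Step 1: Independent messages.} Let $t\triangleq\min\{g_1^2,1\}$. For independent messages,
\begin{align*}
\ln M_1-\eta_n\le I(X_1;Y_1)&=I(X_1,X_2;Y_1)-I(X_2;g_1X_2+Z_1)\\
&\le nC(P_1+g_1^2P_2)-nC(tP_2)+\delta(X_2,1).
\end{align*}
Letting $n\to\infty$ gives $(1+P_1)(1+tP_2)\le1+P_1+g_1^2P_2$, that is, $t(1+P_1)\le g_1^2$. As $g_1>0$, this excludes $t=g_1^2$. So $g_1^2\ge1+P_1$. In particular $g_1>1$, and \eqref{eq:single} and \eqref{eq:both} give $H(J_1,J_2|Y_1)\le2\eta_n$ under every coupling.

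\emph{Step 2: Dependent messages.} In the rest of the proof, $a,b,\rho,\sigma^2$ refer to the powers $(P_1,Q)$. Thus $b=P_2(1+P_1)$, and the hypothesis on the powers gives $b\ge P_1$. Put $X_2'\triangleq\sqrt{Q/P_2}\,X_2$ and $\omega\triangleq g_1\sqrt{P_2/Q}$, so that $Y_1=X_1+\omega X_2'+Z_1$. Step~1 shows that $\omega^2Q\ge b$. We must show that $\omega\ge1$.

Apply the $(\kappa,r)$-coupling to $X_1$ and $X_2'$, with
\begin{equation*}
\kappa=\frac{P_1}{1+P_1},\qquad r=\frac{\rho^2}{\kappa}=\frac{1+P_1}{1+b}\cdot\frac{P_2}{1+P_2}\le\frac{P_2}{1+P_2}.
\end{equation*}
For these values, $U_i$ is a rescaled observation of $X_i$ with signal-to-noise parameter at most one. So $D(U_i\|\gamma)\le\delta(X_i,1)=o(n)$ for $i=1,2$. By \eqref{eq:Tal}, $\|\Delta\|=o(\sqrt n)$. Lemma~\ref{lem:glue} and the Cauchy--Schwarz inequality now give
\begin{equation*}
I(X_1;X_2)\le\frac n2\ln\frac{\Lambda}{\sigma^2}-\frac{nab+\E\ip{X_1}{X_2'}}{\sigma^2}+o(n).
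\end{equation*}
Bounding $h(Y_1)$ by its cross-entropy with $\gamma_{\omega\sigma^2}$ gives
\begin{equation*}
I(X_1,X_2;Y_1)\le\frac n2\big(\ln(\omega\sigma^2)-1\big)+\frac{n(1+P_1+\omega^2Q)+2\omega\,\E\ip{X_1}{X_2'}}{2\omega\sigma^2}.
\end{equation*}
When the two bounds are added, the inner products cancel. From \eqref{eq:key}, with $Y_1$ in place of $Y$, we obtain $\ln(M_1M_2)\le\frac n2(\ln\Lambda+f(\omega))+o(n)$, where
\begin{equation*}
f(x)\triangleq\ln x-1+\frac{(1+P_1)/x+xQ-2ab}{\sigma^2}.
\end{equation*}
Since $\ln(M_1M_2)\ge\frac n2\ln\Lambda-o(n)$, we conclude that $f(\omega)\ge0$.

By \eqref{eq:rho}, $f(1)=0$. Suppose that $\omega<1$. For $x\in[\omega,1]$, we have $x^2Q\ge b\ge P_1$. We also have $x\ge x^2\ge b/Q=1/(1+a)$, so $x\sigma^2>1$. Therefore
\begin{equation*}
\sigma^2x^2f'(x)=x\sigma^2+x^2Q-1-P_1>0 .
\end{equation*}
This gives $f(\omega)<0$, a contradiction.
\end{IEEEproof}

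\section{Proof of Theorem~\ref{thm:Z}}\label{app:Z}
\begin{IEEEproof}
For the direct part, let $R_1<C(P_1)$, and let $R_2$ be less than \eqref{eq:Z}. Lemma~\ref{lem:ach}, with powers $(P_1,g_1^2P_2)$, provides the decoder at receiver~1. Receiver~2 sees a single-user channel and $R_2<C(P_2)$, so the average error probability of the same random codebook at receiver~2 tends to zero in probability. Discarding the worse half of the remaining codewords of user~2 makes the maximal error probability there small, and does not increase it at receiver~1.

For the converse, consider codes with $\ln M_1\ge nC(P_1)-o(n)$. By \eqref{eq:single}, $R_2\le C(P_2)$ and $\delta\triangleq\delta(X_1,1)=o(n)$. We claim that
\begin{equation}
H(J_2|g_1X_2+Z_1)=o(n). \label{eq:dec}
\end{equation}
Given the claim, \eqref{eq:both} shows that $H(J_1,J_2|Y_1)=o(n)$ under every coupling. Applying Lemma~\ref{lem:main} to $X_1$ and $g_1X_2$, and using \eqref{eq:key}, we get $\ln(M_1M_2)\le\frac n2\ln\lambda(P_1,g_1^2P_2)+o(n)$, as required.

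If $g_1\ge1$, then \eqref{eq:dec} follows from \eqref{eq:single}. For $g_1<1$, we follow the arguments of~\cite{PW16,Bustin14}. Let $\psi(t)\triangleq I(X_2;\sqrt tX_2+Z)$, which is concave in $t$~\cite{GSV05}. Take the messages to be independent. By \eqref{eq:Tal},
\begin{equation*}
W\big(Y_1,\ g_1X_2+\sqrt{1+P_1}\,Z\big)\le W(X_1+Z_1,\gamma_{1+P_1})\le\sqrt{2(1+P_1)\delta}.
\end{equation*}
Also, $h(X_1+Z_1)=h(\gamma_{1+P_1})-\delta$. Hence \eqref{eq:cont}, with $s=1+P_1$, gives
\begin{equation*}
I(X_2;Y_1)=h(Y_1)-h(X_1+Z_1)\le\psi\left(\frac{g_1^2}{1+P_1}\right)+\sqrt{2n\delta}+2\delta .
\end{equation*}
On the other hand, $\psi(g_1^2)=I(X_2;Y_1,J_1)\le I(X_2;Y_1)+\eta_n$, by \eqref{eq:both}. So $\psi$ increases by $o(n)$ on the interval $[g_1^2/(1+P_1),\,g_1^2]$. By concavity, it also increases by $o(n)$ on $[g_1^2,1]$. Finally,
\begin{equation*}
H(J_2|g_1X_2+Z_1)=H(J_2|X_2+Z)+\psi(1)-\psi(g_1^2)=o(n),
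\end{equation*}
which proves \eqref{eq:dec}.
\end{IEEEproof}

\end{document}
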